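\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill$\Box$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\zz}{{\bf Z}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\ff}{{\bf F}}
\newcommand{\pp}{{\bf P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\dv}{{\rm div}}
\begin{document}

\begin{center}
{\Large\bf On norm varieties and symbols of degree three}\\
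\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove that a class of degree three in the mod $l$ Galois cohomology of a field of characteristic zero which is split by a $\nu_2$-variety becomes a symbol over an extension of degree prime to $l$. Up to such extensions, this settles the degree three case of a conjecture of Voevodsky for every prime $l$. The same conclusion holds for classes split by a $\nu_1$-variety.
\end{abstract}

\tableofcontents

\subsection{Introduction}

We show that, in degree three and up to extensions of degree prime to $l$, the splitting varieties on which the proof of the Bloch--Kato conjecture rests exist only for symbols. Let $l$ be a prime and let $k$ be a field of characteristic zero containing a primitive $l$-th root of unity. A smooth projective variety $X$ of dimension $l^n-1$ is a {\em $\nu_n$-variety} if its Milnor number $\deg s_{l^n-1}(X)$ is not divisible by $l^2$. For $n>0$ this number is always divisible by $l$. Rost proved that every symbol of length $n+1$ is split by a $\nu_n$-variety \cite{SJ}. Voevodsky's construction of generalized Rost motives applies to any nonzero class of degree $n+1$ split by such a variety, and he conjectured that these classes are all symbols \cite[Remark 5.4]{V}. See also \cite[Section 4]{Sem}.

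For $n=1$ and odd $l$ the literal statement contains the open problem of whether division algebras of degree $l$ are cyclic. It is therefore natural to allow extensions of degree prime to $l$, and then the case $n=1$ is elementary. Our main result, Theorem \ref{main}, settles the next case.
\begin{quote}
{\em If $u\in H^3(k,\zz/l)$ is split by a $\nu_2$-variety or by a $\nu_1$-variety, then $u$ is a symbol over a finite extension of $k$ of degree prime to $l$.}
\end{quote}
The second hypothesis is the weaker one, since every $\nu_2$-variety splitting a nonzero class receives a morphism from a $\nu_1$-variety. For $l=2$ no extension is needed, and we find that a class in $H^3(k,\zz/2)$ is a symbol exactly when it is split by a curve of even genus. We do not prove the conjecture for $n\ge 3$, and for odd $l$ we do not remove the extension.

The conclusion was known for particular splitting varieties, such as quadrics \cite{Ar} and Severi--Brauer varieties of algebras of prime degree (see \cite{Pe}). It was also known for particular classes, such as the Rost invariants of $F_4$ modulo $3$ and of $E_8$ modulo $5$ (see \cite{Ga}). In all degrees, Izhboldin and Vishik \cite{IV} and Semenov \cite{Sem} recover a cohomology class from a motive of Rost type, leaving open whether it is a symbol. A recent discussion of this question for $l=2$ can be found in \cite{GHZ}. The difficulty in the general case is that nothing is known about the variety except one characteristic number.

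A class as above can be written, after an extension of degree prime to $l$, as $u=\{a\}w$, where $w$ is a sum of some number of symbols of length two. Sections \ref{s2} and \ref{s3} study complete families of presentations of such a sum. For a single symbol these are the families used in Rost's chain lemma \cite{Rchain,HW}. Integration over them is described by the divided difference operators of symplectic transvections, so the relevant algebraic object is the ideal of generalized invariants of Kac and Peterson \cite{KP}. Theorem \ref{alg} exhibits two polynomials outside this ideal.

In Section \ref{s4} we use the first polynomial to construct a splitting variety for a class of the form $\{a\}w$ on which a certain secondary characteristic number is prime to $l$. This number is formed from a version of Rost's basic correspondence \cite{Rbasic} and its Steenrod powers. In Section \ref{s5} we show that, for a sum of two classes split by $\nu_1$-varieties, all but two of these powers are numerically defined over the base field. The argument is of the kind introduced in Vishik's Main Tool Lemma \cite{Vi} and developed in \cite{KM}. It gives a generic splitting variety of dimension $l^3+l-2$, whatever the number of symbols in $w$.

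In Section \ref{s6} we apply this to $u-\{a,t,t'\}$, where $t$ and $t'$ are indeterminates. The second polynomial has degree exactly $l^3+l-2$. It cuts out, in the total space of the splitting variety, a surface whose points detect the presentations of $u$ as a symbol. A surface is too small to acquire its first point of degree prime to $l$ over the function field of a $\nu_2$-variety. We can therefore remove the symbols of $u$ one at a time, as in \cite{OVV}, and conclude by induction.

Throughout, fields are extensions of $\qq(\zeta)$, where $\zeta$ is a fixed primitive $l$-th root of unity. We use $\zeta$ to identify $\mu_l^{\otimes q}$ with $\zz/l$. We write $H^n$ for \'etale cohomology and $H^{p,q}$ for motivic cohomology, both with $\zz/l$-coefficients, and we put $\Ch=\CH/l$. Varieties are integral. A scheme of finite type over a field is {\em isotropic} if it has a closed point of degree prime to $l$. A smooth scheme {\em splits} a class if the class vanishes at all its generic points.

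We will often use specialization. A regular system of parameters at a point $x$ of a smooth $k$-variety $X$ defines a homomorphism of graded $H^*(k)$-algebras $H^*(k(X))\to H^*(k(x))$. Thus, if $u\in H^3(k)$ is zero over $k(X)$, or has the form $\{a,c,b\}$ over $k(X)$ for a given $a\in k^*$, then the same is true over $k(x)$.

\subsection{Computations with divided differences}
\label{s2}

Let $V=V_m$ be the $\ff_l$-vector space with basis $e_1,f_1,\dots,e_m,f_m$. Give it the alternating form for which $\langle e_i,f_i\rangle=1$ and the planes spanned by the pairs $e_i,f_i$ are mutually orthogonal. Let $R=R_m$ be the symmetric algebra of $V$, regarded as the ring of polynomials on $V^*$. For $0\ne v\in V$ set
$$\sigma_v(v')=v'+\langle v,v'\rangle v,\qquad
\Delta_v(\phi)=\frac{\sigma_v(\phi)-\phi}{v}\qquad(v'\in V,\ \phi\in R).$$
These operators satisfy
\begin{equation}\label{leib}
\Delta_v(\phi\phi')=\Delta_v(\phi)\phi'+\sigma_v(\phi)\Delta_v(\phi').
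\end{equation}
For $\psi\in V^*$ let $D_\psi$ be the derivation of $R$ which extends $\psi$.

A {\em word} is a composition, possibly empty, of operators $\Delta_v$ and of multiplications by elements of $V$. In an {\em extended word} we also allow the operators $D_\psi$. Put
$$\nn=\{\phi\in R:\ (\Theta\phi)(0)=0\ \mbox{for all words }\Theta\},$$
and define $\nn^+$ in the same way using extended words. These are homogeneous ideals. The ideal $\nn$ is the largest ideal contained in $VR$ which is stable under all the $\Delta_v$. Consider the polynomial
$$\Phi_m=\Bigl(\det\bigl(e_i^{l^j}-e_if_i^{l^j-1}\bigr)_{1\le i,j\le m}\Bigr)^{l-1}.$$
This section is devoted to the following result.

\begin{theorem}\label{alg}
\begin{enumerate}
\item For every $m\ge1$ one has $\Phi_m\notin\nn$.
\item For $m=1$ the monomial $e_1^{l^3-l^2+l-1}f_1^{l^2-1}$, of degree $l^3+l-2$, does not lie in $\nn^+$.
\end{enumerate}
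\end{theorem}

\begin{lemma}\label{mindeg}
A homogeneous element of $\nn$ of degree at most $l^{m+1}-l^m$ takes the same value at all nonzero vectors of $V^*$.
\end{lemma}
\begin{proof}
Let $I$ be the set of $\phi$ such that $\Theta\phi\in UR$ for all words $\Theta$ and all Lagrangian subspaces $U\subset V$. It is a homogeneous ideal stable under the $\Delta_v$. Hence it is stable under $\sigma_v=1+v\Delta_v$, and under the group $Sp(V)$ which these transvections generate. Every vector of $V^*$ annihilates some Lagrangian, so the elements of $I$ vanish at all vectors of $V^*$. We may therefore assume that $\nn\not\subset I$.

Let $\phi$ be any homogeneous element of $\nn\setminus I$ of the least possible degree. This degree is positive. By minimality $\Delta_v\phi\in I$ for all $v$, and so
\begin{equation}\label{inv}
g\phi\equiv\phi \pmod I\qquad\mbox{for all }g\in Sp(V).
\end{equation}
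By (\ref{leib}) the ideal $I+R\phi$ is stable under the $\Delta_v$. Since $\phi\notin I$, there is a Lagrangian $U$ such that the image $\bar\phi$ of $\phi$ in $R/UR={\rm Sym}(V/U)$ is nonzero. The stabilizer of $U$ in $Sp(V)$ maps onto $GL(V/U)$, so $\bar\phi$ is $GL(V/U)$-invariant by (\ref{inv}).

For $v\in U$, Taylor's formula gives $\Delta_v\phi\equiv D_{\langle v,-\rangle}\phi$ modulo $UR$. The functionals $\langle v,-\rangle$ with $v\in U$ are all the functionals on $V/U$. Hence all partial derivatives of $\bar\phi$ vanish, and $\bar\phi$ is the $l$-th power of a polynomial, which is again invariant. By Dickson's theorem \cite{Di}, a nonconstant homogeneous invariant of $GL_m(\ff_l)$ has degree at least $l^m-l^{m-1}$. Thus $\deg\phi\ge l^{m+1}-l^m$.

An element as in the lemma therefore either lies in $I$ or has the least possible degree in $\nn\setminus I$. In both cases it satisfies (\ref{inv}). Since $Sp(V)$ is transitive on the nonzero vectors of $V^*$, the lemma follows.
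\end{proof}

\noindent{\bf Proof of Theorem \ref{alg}}: We prove (1) by induction, starting from $\Phi_0=1$. By homogeneity there is a word $\Theta$ for $V_{m-1}$ such that $\Theta\Phi_{m-1}$ is a nonzero constant $\epsilon$. This word acts coefficientwise on $R_m=R_{m-1}[e_m,f_m]$. Put $g_j=e_m^{l^j}-e_mf_m^{l^j-1}$ and expand the determinant along the entries $g_1,\dots,g_m$. The minor of $g_m$ is the determinant which defines $\Phi_{m-1}$, and the other minors have larger degree. Hence $\Phi_m-g_m^{l-1}\Phi_{m-1}$ involves only monomials whose degree in $V_{m-1}$ exceeds $\deg\Phi_{m-1}$. It follows that
$$\Theta\Phi_m\equiv \epsilon\, g_m^{l-1}\pmod{V_{m-1}R_m}.$$
So $\Theta\Phi_m$ is homogeneous of degree $l^{m+1}-l^m$, and it takes the values $\epsilon$ and $0$ at the dual basis vectors $e_m^*$ and $f_m^*$. By Lemma \ref{mindeg} it is not in $\nn$, and neither is $\Phi_m$.

For (2) write $e=e_1$, $f=f_1$ and $\chi=e^{l^2-l}f^{l-1}$. We have $\Delta_e^{l-1}\chi=-e^{l^2-l}$, which is not in $\nn$ by Lemma \ref{mindeg}. Hence $\chi\notin\nn$. If $\psi(v)=1$, then
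$$D_\psi^{l-1}\Delta_v(\phi^l)=D_\psi^{l-1}\bigl(v^{l-1}(\Delta_v\phi)^l\bigr)=-(\Delta_v\phi)^l.$$
Thus the ideal $\{\phi:\phi^l\in\nn^+\}\subset VR$ is stable under the $\Delta_v$, and so it is contained in $\nn$. It follows that $\chi^l\notin\nn^+$. The monomial in (2) is $\chi^l(ef)^{l-1}$, and differentiating it $l-1$ times in each variable gives $\chi^l$. \hfill$\Box$

\subsection{Chains of presentations}
\label{s3}

In this section we fix a field $F$ and elements $a,c_1,b_1,\dots,c_m,b_m\in F^*$, and we put $w=\sum_i\{c_i,b_i\}\in H^2(F)$. We will realize words by families of presentations of $w$, and extended words by families of presentations of $\{a\}w$.

For a smooth scheme $U$, an element of $H^1(U)=H^{1,1}(U)$ is represented by a line bundle $\cL$ with a nowhere vanishing section $\kappa$ of $\cL^{\otimes l}$. Locally it is the Kummer class of $\kappa/\vartheta^l$, where $\vartheta$ generates $\cL$. We normalize the sign of the Bockstein $Q_0$ so that $Q_0(\cL,\kappa)=c_1(\cL)\in\Ch^1(U)$.

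A {\em family} consists of an iterated projective bundle $S$ over $F$, a dense open subset $S^\circ\subset S$, and linear maps
$$p:V\to H^1(S^\circ),\qquad x:V\to\Ch^1(S)$$
such that $Q_0p(v)=x(v)|_{S^\circ}$. We extend $x$ to a ring homomorphism $R\to\Ch^*(S)$, and we put $w_S=\sum_ip(e_i)p(f_i)$. The {\em initial family} is $S=\Spec F$ with $p(e_i)=\{c_i\}$ and $p(f_i)=\{b_i\}$. New families are obtained by two kinds of moves.

{\em Moves of the first kind.} Let $v=\sum(\alpha_ie_i+\beta_if_i)\ne0$ and put
$$\tilde p(v)=p(v)+\Bigl(\sum\alpha_i\beta_i\Bigr)\{-1\}.$$
The second term is zero for odd $l$. Represent $\tilde p(v)$ by $(\cL,\kappa)$. By the localization sequence we can extend $\cL$ to a line bundle on $S$ whose class in $\Ch^1(S)$ is $x(v)$. Over $S^\circ$ the section $\kappa$ makes ${\cal E}=\bigoplus_{j=0}^{l-1}\cL^{-j}$ into the Kummer algebra of $\tilde p(v)$. Let $\pi:S'\to S$ be the bundle of lines in $\cal E$. The norm of the algebra is a section of $\cO(l)$ over $\pi^{-1}(S^\circ)$. Let $S'^\circ$ be the open set where it does not vanish, let $n\in H^1(S'^\circ)$ be the class which it defines, and let $y=c_1(\cO(1))$. With $\psi=\langle v,-\rangle$, set
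\begin{equation}\label{move}
p'(v')=p(v')+\psi(v')n,\qquad x'(v')=x(v')+\psi(v')y.
\end{equation}

{\em Moves of the second kind.} Here we make the same construction with the constant Kummer algebra ${\cal E}=\cO_S[\alpha]/(\alpha^l-a)$, and we use (\ref{move}) with an arbitrary $\psi\in V^*$.

A {\em chain} is a family obtained from the initial one by moves of the first kind. In an {\em extended chain} both kinds are allowed.

\begin{lemma}\label{points}
\begin{enumerate}
\item Let $S$ be a chain. At every point of $S^\circ$ one has $w=w_S$. At every point of $S\setminus S^\circ$ the class $w$ is a sum of $m-1$ symbols.
\item Let $m=1$ and let $S$ be an extended chain. At every point of $S^\circ$ one has $\{a\}w=\{a\}w_S$. At every point of $S\setminus S^\circ$ one has $\{a\}w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a move of the first kind and a point $s$ of $S'$ lying over $S^\circ$. For any class $n\in H^1(F(s))$, formula (\ref{move}) and the relation $n^2=\{-1\}n$ give
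\begin{equation}\label{change}
\sum_ip'(e_i)p'(f_i)=w_S+\tilde p(v)\,n.
\end{equation}
If $s\in S'^\circ$, then the class $n$ of the move is a norm from the Kummer algebra of $\tilde p(v)$, so $w_{S'}=w_S$ at $s$. Otherwise this algebra has a zero divisor over $F(s)$, so $\tilde p(v)=0$ at $s$. We can then choose $n$ in (\ref{change}) so that one of the classes $p'(e_i),p'(f_i)$ vanishes. Hence $w_S$ is a sum of $m-1$ symbols at $s$.

For a move of the second kind we get in the same way $\{a\}n=0$ if $s\in S'^\circ$, and $\{a\}=0$ otherwise. Both assertions follow by induction on the number of moves.
\end{proof}

\begin{lemma}\label{realize}
For every word (respectively extended word) $\Theta$ there are a chain (respectively an extended chain) $S$ and a class $r\in\Ch^*(S)$ such that
$$\deg\bigl(r\cdot x(\phi)\bigr)=(\Theta\phi)(0)\qquad\mbox{for all }\phi\in R.$$
\end{lemma}
\begin{proof}
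The initial family realizes the empty word. Suppose that $(S,r)$ realizes $\Theta$. Then $(S,r\,x(v))$ realizes $\phi\mapsto\Theta(v\phi)$.

To realize $\Theta\Delta_v$, make the move of the first kind along $v$. In $\Ch^*(S')$ we have $\prod_{j\in\ff_l}(y-jx(v))=0$. Moreover $\pi_*y^{l-1}=1$, and $\pi_*y^j=0$ for $j<l-1$. The substitution $v'\mapsto v'+\langle v,v'\rangle y$ takes $\phi$ to a polynomial in $y$ whose values at $y=0$ and $y=v$ are $\phi$ and $\sigma_v\phi$. This polynomial is congruent to $\phi+y\Delta_v\phi$ modulo $y(y-v)$. Therefore
$$\pi_*\Bigl(x'(\phi)\prod_{j\ne0,1}(y-jx(v))\Bigr)=x(\Delta_v\phi),$$
and we can take $r'=r\prod_{j\ne0,1}(y-jx(v))$.

For the move of the second kind along $\psi$ we have $y^l=0$, and hence $\pi_*(x'(\phi)y^{l-2})=x(D_\psi\phi)$. So $r'=ry^{l-2}$ realizes $\Theta D_\psi$.
\end{proof}

\subsection{Rost classes}
\label{s4}

Fix a field $F$ and $a\in F^*$, and let $L=F[\alpha]/(\alpha^l-a)$. Fix also a homomorphism from $L$ to an algebraic closure $\bar F$. Degrees of cycles defined over $L$ are computed over $\bar F$. We use the reduced powers $P^i$ and the Milnor operations $Q_0$ and $Q_1=P^1Q_0-Q_0P^1$ of \cite{Vred}.

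For a morphism $Y\to S$ of smooth $F$-schemes let $J(Y/S)$ be the homotopy pushout of
$$Y\longleftarrow Y_L\longrightarrow S_L,$$
realized as a smooth simplicial scheme over $S$. We write $J(Y)$ when $S=\Spec F$. The groups $H^{2q+1,q}$ of smooth schemes vanish, so there is an exact Mayer--Vietoris sequence
\begin{equation}\label{mv}
\Ch^q(Y)\oplus\Ch^q(S_L)\to\Ch^q(Y_L)\stackrel{\partial}{\to}H^{2q+1,q}(J(Y/S))\to0.
\end{equation}
The map $\partial$ is $\Ch^*(S)$-linear. It commutes with the $P^i$, and up to sign with the $Q_i$.

For any smooth simplicial scheme $J$, the norm residue theorem identifies $H^{n,n-1}(J)$ with the subgroup of $H^n(J)$ consisting of the classes which vanish at the generic points of the zero term of $J$. See the proof of \cite[Lemma 6.5]{V}. Hence a class $z\in H^n(S)$ which is split by $Y$ and by $S_L$ comes from a unique element
$$\delta(z)\in H^{n,n-1}(J(Y/S)).$$
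By uniqueness, $\delta(z)$ is additive in $z$ and compatible with pull-backs and with extensions of $F$.

\begin{definition}
Let $z\in H^3(F)$ be split by $L$ and by a smooth scheme $Y$. A {\em Rost class} for $z$ on $Y$ is an element $H\in\Ch^{l+1}(Y_L)$ such that $\partial H=Q_1Q_0\delta(z)$ on $J(Y)$.
\end{definition}

By (\ref{mv}) a Rost class exists and is unique modulo the image of $\Ch^{l+1}(Y)$.

\begin{lemma}\label{rational}
Let $H$ be a Rost class for $z$ on $Y$.
\begin{enumerate}
\item If $z$ vanishes over an extension $E$ of $F$, then $H_E$ comes from $\Ch^{l+1}(Y_E)$.
\item Suppose that $z=z_1+z_2$, where $z_i$ is split by $L$ and by a smooth variety $Z_i$ of dimension $l-1$. Then $H\times1\times1$ comes from $\Ch^{l+1}(Y\times Z_1\times Z_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), zero is a Rost class for $z_E$. In (2), zero is a Rost class for $z_i$ on $Z_i$, because $\Ch^{l+1}((Z_i)_L)=0$. By additivity, zero is a Rost class for $z$ on $Y\times Z_1\times Z_2$. Both statements now follow from uniqueness.
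\end{proof}

Given a Rost class $H$, we put $H_1=H$ and $H_{j+1}=P^{l^j}H_j$. The class $H_j$ has codimension $l^j+1$.

\begin{theorem}\label{number}
Let $a,c_1,b_1,\dots,c_m,b_m\in F$ be algebraically independent over $\qq$, and let $z=\sum_i\{a,c_i,b_i\}$. Then there are a smooth projective geometrically connected variety $Y$ splitting $z$, a Rost class $H$ for $z$ on $Y$, and a class $r\in\Ch^*(Y)$ such that
$$\deg\bigl(r\cdot(H_1H_2\cdots H_m)^{l-1}\bigr)\ne0\quad\mbox{in }\zz/l.$$
\end{theorem}

The statement is stable under extension of the base field. For the proof we therefore assume that $F=F_1(a)$, where $F_1=\qq(\zeta)(c_1,b_1,\dots,c_m,b_m)$. The class $w=\sum\{c_i,b_i\}$ is the class of a tensor product of generic symbol algebras. It has index $l^m$ over $F_1$ and over every purely transcendental extension of $F_1$, in particular over the field $L$.

By Theorem \ref{alg}(1) and Lemma \ref{realize} there are a chain $S$, defined over $F_1$, and a class $r\in\Ch^*(S)$ with
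\begin{equation}\label{nonzero}
\deg\bigl(r\cdot x(\Phi_m)\bigr)\ne0.
\end{equation}
We regard $S$ as a variety over $F$. Put $\gamma_i=p(e_i)$ and $\beta_i=p(f_i)$, and represent $\beta_i$ by $(\cL_i,\kappa_i)$. Let $Y_i\to S^\circ$ be the Severi--Brauer scheme of the cyclic Azumaya algebra $\bigoplus_{j=0}^{l-1}L\otimes_F\cL_i^{-j}$ defined by $a$ and $\beta_i$. It splits $\{a\}\beta_i$. Over $L$ it is the projective bundle of $\bigoplus_j\cL_i^{-j}$. Hence the class $\xi_i=c_1(\cO(1))\in\Ch^1((Y_i)_L)$ satisfies $\xi_i^l=x(f_i)^{l-1}\xi_i$. Let
$$\delta_i=\delta(\{a\}\beta_i)\in H^{2,1}(J(Y_i/S^\circ)).$$

\begin{lemma}\label{hyper}
One has $Q_0\delta_i=\partial h_i$, where $h_i$ is a nonzero scalar multiple of $\xi_i$.
\end{lemma}
\begin{proof}
By (\ref{mv}) the group $H^{3,1}(J(Y_i/S^\circ))$ is generated by $\partial\xi_i$. It suffices to show that $Q_0\delta_i$ is nonzero over the generic point $\Spec K$ of $S$. Let $X$ be the generic fiber of $Y_i$ and let $J=J(X/\Spec K)$.

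The class $w=\sum\gamma_j\beta_j$ has index $l^m$ over $F_1(S)$, so $\beta_i\ne0$ in $H^1(F_1(S))$. Taking the residue at $a=0$ shows that $\{a\}\beta_i\ne0$ in $H^2(K)$. The map $H^2(K)\to H^2(X)$ is injective by the Hochschild--Serre spectral sequence, since $X$ is geometrically connected and simply connected. Therefore $\delta_i\ne0$ on $J$.

All units of $X_L$ are constant, and $\Pic(X)\to\Pic(X_L)$ is injective with cokernel $\zz/l$. The integral Mayer--Vietoris sequence gives $H^{2,1}(J,\zz)=0$ and $H^{3,1}(J,\zz)=\zz/l$. So the integral Bockstein is injective on $H^{2,1}(J)$, and reduction modulo $l$ is injective on $H^{3,1}(J,\zz)$. Their composition is $\pm Q_0$.
\end{proof}

Let $Y^\circ=Y_1\times_{S^\circ}\dots\times_{S^\circ}Y_m$. By resolution of singularities there is a smooth projective variety $Y$ with a morphism $\pi:Y\to S$ such that $\pi^{-1}(S^\circ)=Y^\circ$. It is geometrically connected, and it splits $z$ by Lemma \ref{points}(1). We write $x_i$ for $x(e_i)$.

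\begin{lemma}\label{formula}
There is a Rost class $H$ for $z$ on $Y$ such that on $Y^\circ_L$ one has, for all $j\ge1$,
$$H_j=\sum_{i=1}^m x\bigl(e_i^{l^j}-e_if_i^{l^j-1}\bigr)\,h_i.$$
\end{lemma}
\begin{proof}
The class $z-\sum\{a\}\gamma_i\beta_i\in H^3(S^\circ)$ vanishes at the generic point, so it comes from some $\rho\in H^{3,2}(S^\circ)$. By uniqueness, on $J(Y^\circ/S^\circ)$ we have
$$\delta(z)=\rho-\sum_i\gamma_i\delta_i.$$
The class $Q_1Q_0\rho$ lies in $H^{2l+3,l+1}(S^\circ)=0$. By \cite[Lemmas 9.8, 9.9]{Vred} we have $P^1\gamma_i=0$ and $P^1\delta_i=\delta_i^l$. Since $Q_0(\delta_i^l)=0$ and $Q_1h_i=0$, we get
$$Q_0\gamma_i=x_i,\quad Q_1\gamma_i=x_i^l,\quad
Q_0\delta_i=\partial h_i,\quad Q_1\delta_i=\partial(h_i^l),\quad Q_1Q_0\delta_i=0.$$
The operation $Q_0$ is a graded derivation. So is $Q_1$, except that for $l=2$ the formula for $Q_1(\omega\omega')$ has the additional term $\{-1\}Q_0(\omega)Q_0(\omega')$; see \cite[Section 13]{Vred}. This term vanishes for both products in the middle of the following line:
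$$Q_1Q_0(\gamma_i\delta_i)=Q_1(x_i\delta_i-\gamma_iQ_0\delta_i)=\partial(x_ih_i^l-x_i^lh_i).$$

Now compare the sequences (\ref{mv}) along the map $J(Y^\circ/S^\circ)\to J(Y)$. We see that any Rost class restricts on $Y^\circ_L$ to $\sum(x_i^lh_i-x_ih_i^l)$, up to classes coming from $\Ch^{l+1}(Y^\circ)$ and $\Ch^{l+1}(S^\circ_L)$. The map $\Ch^*(Y)\to\Ch^*(Y^\circ)$ is onto. So is $\Ch^*(S)\to\Ch^*(S^\circ_L)$, because $S$ is an iterated projective bundle. We can therefore choose $H$ so that
$$H_j=\sum_i\bigl(x_i^{l^j}h_i-x_ih_i^{l^j}\bigr)\quad\mbox{on }Y^\circ_L$$
for $j=1$. The Cartan formula then gives this equality for all $j$. It remains to note that $h_i^{l^j}=x(f_i)^{l^j-1}h_i$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{number}}: Consider the monomials of degree $m(l-1)$ in $h_1,\dots,h_m$. The direct image of $(h_1\cdots h_m)^{l-1}$ on $S^\circ_L$ is $1$, and the direct images of the others are zero. For a matrix $(g_{ij})$ over a commutative $\ff_l$-algebra, the coefficient of $(h_1\cdots h_m)^{l-1}$ in $\prod_j(\sum_ig_{ij}h_i)^{l-1}$ is $\det(g_{ij})^{l-1}$. Indeed, the algebraic group $GL_m$ acts on the top degree line of $\ff_l[h_1,\dots,h_m]/(h_1^l,\dots,h_m^l)$ by the character $\det^{l-1}$. Lemma \ref{formula} thus shows that
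$$\pi_*\bigl((H_1\cdots H_m)^{l-1}\bigr)-x(\Phi_m)$$
is represented by a cycle on $(S\setminus S^\circ)_L$.

By Lemma \ref{points}(1), the index of $w$ at any point of this closed subset is at most $l^{m-1}$. The index of $w_L$ is $l^m$, so all closed points of the subset have degree over $L$ divisible by $l$. Hence
$$\deg\bigl(\pi^*r\cdot(H_1\cdots H_m)^{l-1}\bigr)=\deg\bigl(r\cdot x(\Phi_m)\bigr),$$
which is nonzero by (\ref{nonzero}). \hfill$\Box$

\subsection{Small splitting varieties}
\label{s5}

In this section the $\nu_1$-varieties enter. They allow us to cut the variety of Theorem \ref{number} down to a dimension which does not depend on $m$.

\begin{theorem}\label{small}
Let $z$ be as in Theorem \ref{number}, with $m\ge2$. Suppose that $z=z_1+z_2$, where $z_i$ is split by $L$ and by a geometrically connected $\nu_1$-variety $Z_i$. Then there is a smooth projective $F$-variety $T$ of dimension $l^3+l-2$ such that:
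\begin{enumerate}
\item $T$ splits $z$;
\item $T_E$ is isotropic for every extension $E$ of $F$ over which $z$ vanishes.
\end{enumerate}
\end{theorem}

A bar will denote extension of scalars to $\bar F$. For classes in an integral Chow group over $\bar F$ we write $\eta\approx\eta'$ if $\eta-\eta'$ is the sum of a multiple of $l$ and a torsion class. This relation also makes sense for classes given modulo $l$.

We use the Riemann--Roch formula for the total operation $P=\sum P^i$ on $\Ch^*$ (see \cite{Br,Pa}). Let $Z$ be smooth and projective, let $pr:Y\times Z\to Y$ be the projection, and let $t_i$ be the Chern roots of the tangent bundle of $Z$. Then
\begin{equation}\label{rr}
P(pr_*\xi)=pr_*\bigl(P(\xi)\,b_Z\bigr),\qquad b_Z=\prod_i(1+t_i^{l-1})^{-1}.
\end{equation}
The next lemma is a variant of the rationality results of \cite{Vi} and \cite{KM}. In the case which we need the proof is short.

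\begin{lemma}\label{tool}
Let $Y$ be smooth and projective and let $Z$ be a geometrically connected $\nu_1$-variety. Let $\xi\in\CH^q(Y\times Z)$ with $q\ge1$, and let $\eta$ be the restriction of $\bar\xi$ to $\bar Y\times\{o\}$ for a point $o\in Z(\bar F)$. If $\bar\xi\approx\eta\times1$, then there is $\theta\in\CH^{lq-l+1}(Y)$ with $\bar\theta\approx P^{q-1}\eta$.
\end{lemma}
\begin{proof}
Let $s=s_{l-1}(Z)=\sum t_i^{l-1}$. It is a zero cycle of degree $l\epsilon$, with $\epsilon$ prime to $l$, and $b_Z=1-s$. The class $pr_*\xi$ has codimension less than $q$, so it is killed by $P^q$. Let $\xi'$ be an integral lift of $P^{q-1}\xi$. By (\ref{rr}) there is an integral class $\theta_0$ on $Y$ such that
$$l\theta_0=pr_*(\xi^l-s\,\xi').$$

We compute the right hand side over $\bar F$, modulo multiples of $l^2$ and torsion. By the hypothesis and the binomial formula, $\bar\xi^l$ is congruent to $\eta^l\times1$, whose direct image is zero. Zero cycles of degree zero on $\bar Z$ form a divisible group, so $\bar s$ is congruent to $l\epsilon[o]$. Let $\eta'$ be the restriction of $\bar\xi'$ to $\bar Y\times\{o\}$. We have shown that $l(\bar\theta_0+\epsilon\eta'-l\eta'')$ is torsion for some class $\eta''$. Hence $\bar\theta_0\approx-\epsilon\eta'$. Since $\eta'$ lifts $P^{q-1}\eta$, a suitable multiple of $\theta_0$ has the required property.
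\end{proof}

\noindent{\bf Proof of Theorem \ref{small}}: Take $Y$, $H$ and $r$ from Theorem \ref{number}. Call a class $\eta\in\Ch^*(\bar Y)$ {\em numerically trivial} if $\deg(\eta\omega)=0$ in $\zz/l$ for all $\omega\in\Ch^*(\bar Y)$. These classes form a homogeneous ideal containing the images of torsion classes. This ideal is stable under the $P^i$, because (\ref{rr}) for the map from $\bar Y$ to a point gives
$$\deg\bigl(P(\eta)\,\omega\bigr)=\deg\bigl(\eta\cdot P^{-1}(\omega\, b_Y^{-1})\bigr).$$
Here $P^{-1}$ is the inverse of the ring automorphism $P$.

By Lemma \ref{rational}(2) there is $\xi\in\CH^{l+1}(Y\times Z_1\times Z_2)$ with $\bar\xi\equiv H_1\times1\times1$ modulo $l$. Lemma \ref{tool}, applied to $Z_2$, gives $\theta\in\CH^{l^2+1}(Y\times Z_1)$ with
$$\bar\theta\approx P^l(H_1\times1)=H_2\times1.$$
The restriction $\eta$ of $\bar\theta$ to a fiber $\bar Y\times\{o\}$ satisfies $\eta\approx H_2$, so $\bar\theta\approx\eta\times1$. Lemma \ref{tool}, applied to $Z_1$, now gives a class $\theta_3$ on $Y$ with $\bar\theta_3\approx P^{l^2}\eta$. Thus $\bar\theta_3-H_3$ is numerically trivial. Put $\theta_{j+1}=P^{l^j}\theta_j$ for $j\ge3$. Then $\bar\theta_j-H_j$ is numerically trivial for all $j\ge3$, and so
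$$\deg\bigl(r\,(\theta_3\cdots\theta_m)^{l-1}\cdot(H_1H_2)^{l-1}\bigr)\ne0.$$

The class $r(\theta_3\cdots\theta_m)^{l-1}$ is defined over $F$. Hence $(H_1H_2)^{l-1}$ has nonzero degree on some closed $F$-subvariety of $Y$, whose dimension is
$$(l-1)\bigl((l+1)+(l^2+1)\bigr)=l^3+l-2.$$
Let $T$ be a resolution of this subvariety. It splits $z$ by specialization. If $z_E=0$, then by Lemma \ref{rational}(1) the classes $H_1$ and $H_2=P^lH_1$ are defined over $E$. The pull-back of $(H_1H_2)^{l-1}$ to $T_E$ is then a zero cycle of degree prime to $l$. \hfill$\Box$

\subsection{The symbol conjecture in degree three}
\label{s6}

We can now prove our main result.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero containing a primitive $l$-th root of unity, and let $u\in H^3(k,\zz/l)$. Suppose that $u$ is split by a $\nu_2$-variety or by a $\nu_1$-variety. Then $u$ is a symbol over a finite extension of $k$ of degree prime to $l$.
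\end{theorem}

The first step is to construct the surface mentioned in the introduction.

\begin{proposition}\label{surface}
Let $u=\sum_{i=1}^m\{a,c_i,b_i\}$, where $m\ge1$ and $a,c_1,b_1,\dots,c_m,b_m\in k$ are algebraically independent over $\qq$. Suppose that $u$ is split by a geometrically connected $\nu_1$-variety. Then there are a smooth projective $k$-variety $M$ and a closed subset $\Sigma\subset M$ of dimension at most two such that:
\begin{enumerate}
\item $u=\{a,t,t'\}$ over $k(M)$ for some $t,t'\in k(M)^*$;
\item $\Sigma_E$ is isotropic for every extension $E$ of $k$ over which $u$ is a nonzero symbol of the form $\{a,c,b\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F=k(t,t')$ with indeterminates $t,t'$, and let
$$z=u-\{a,t,t'\}=u+\{a,t',t\}.$$
The second summand is split by the Severi--Brauer variety of $\{a,t'\}$, which is a $\nu_1$-variety. So Theorem \ref{small} applies to $z$ and gives a variety $T$. Let $M$ be a smooth projective $k$-variety with function field $F(T)$. It has dimension $l^3+l$ and satisfies (1). We choose $M$ so that $t$ and $t'$ define morphisms to $\pp^1$ and all components of their divisors are smooth. Write
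$$\dv(t)=lA+B,\qquad\dv(t')=lA'+B',$$
where $B$ and $B'$ collect the components whose multiplicity is prime to $l$.

We claim that $u$ vanishes at every point of the support of $B$. Let $C$ be a component of $B$. Multiplying $t'$ by a power of $-t$ and by an $l$-th power, we can write $u=\{a,t,t''\}$ with $t''$ a unit at the generic point of $C$. The residue of $u$ along $C$ is zero, because $u$ comes from $k$. Hence $\{a,t''\}$ vanishes in $k(C)$, and specialization shows that $u$ vanishes in $k(C)$. As $C$ is smooth, the claim follows. The same holds for $B'$.

Put $i=l^3-l^2+l-1$ and $j=l^2-1$. Let $\Sigma$ be the support of a cycle representing
$$[A]^i[A']^j\in\CH_2(M).$$
We verify (2). Suppose that $u_E=\{a,c,b\}\ne0$. By Theorem \ref{alg}(2) and Lemma \ref{realize} there are an extended chain $S$ over $E$ for the elements $a,c,b$ and a class $r\in\Ch^*(S)$ such that
$$\deg\bigl(r\,x(e_1)^ix(f_1)^j\bigr)\ne0.$$
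Let $g,g'\in E(S)^*$ be functions of the form $\kappa/\vartheta^l$ which represent $p(e_1)$ and $p(f_1)$ at the generic point. On $S^\circ$ we have $\dv(g)=lG$ and $\dv(g')=lG'$, with $[G]=-x(e_1)$ and $[G']=-x(f_1)$ in $\Ch^1(S^\circ)$.

Let $\lambda,\lambda'$ be coordinates on $\pp^1\times\pp^1$, and let $K$ be the function field of $S\times\pp^1\times\pp^1$. The assignment $t\mapsto g\lambda^l$, $t'\mapsto g'\lambda'^l$ defines a $k$-embedding $F\to K$. By Lemma \ref{points}(2) we have $z_K=0$. So $T$ has a point over a finite extension $K'$ of $K$ of degree prime to $l$. Since $T$ is smooth, the Lang--Nishimura lemma gives a $K'$-point of the generic fiber of $(t,t'):M\to\pp^1\times\pp^1$. We obtain a smooth projective $E$-variety $\tilde S$ with function field $K'$ and morphisms
$$q:\tilde S\to S\times\pp^1\times\pp^1,\qquad\varphi:\tilde S\to M_E$$
such that $\deg q$ is prime to $l$, $\varphi^*t=q^*(g\lambda^l)$ and $\varphi^*t'=q^*(g'\lambda'^l)$.

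Let $\Omega\subset\tilde S$ be the union of the preimages of $S\setminus S^\circ$ and of the supports of $B$ and $B'$. The class $u$ vanishes at all points of $\Omega$, while $u_E\ne0$. Therefore $\Omega$ is not isotropic. Outside $\Omega$ we have the equality of divisors $l\varphi^*A=lq^*(G+\dv\lambda)$, which we may divide by $l$. The same applies to $A'$. Hence in $\Ch^1(\tilde S\setminus\Omega)$ we have
$$\varphi^*[A]=-q^*x(e_1),\qquad\varphi^*[A']=-q^*x(f_1).$$
Let $\omega=q^*(r\times pt\times pt)$. Modulo $l$ we get
$$\deg\bigl([A]^i[A']^j\cdot\varphi_*\omega\bigr)=\pm\deg(q)\,\deg\bigl(r\,x(e_1)^ix(f_1)^j\bigr)\ne0.$$
The left hand side is the degree of a zero cycle supported on $\Sigma_E$.
\end{proof}

The following lemma is a standard consequence of Rost's degree formula.

\begin{lemma}\label{descent}
Let $W$ be a $\nu_2$-variety over $k$ which is not isotropic. Let $\Sigma$ be a projective $k$-scheme of dimension less than $l^2-1$. If $\Sigma_{k(W)}$ is isotropic, then so is $\Sigma$.
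\end{lemma}
\begin{proof}
For a smooth projective variety $X$ of dimension $l^2-1$ put $\eta(X)=\deg s_{l^2-1}(X)/l\in\zz/l$. The degree formula \cite{Me,LM} says that $\eta(X')=\deg(f)\,\eta(X)$ for every morphism $f:X'\to X$ of such varieties, provided that $X$ is not isotropic.

By hypothesis there is a smooth projective variety $W'$ with a morphism to $W$ of degree prime to $l$ and a morphism to a resolution $\Sigma'$ of a subvariety of $\Sigma$. The first morphism gives $\eta(W')\ne0$. The second gives a morphism $W'\to\Sigma'\times\pp^N$ of degree zero, where $N=l^2-1-\dim\Sigma'>0$. If $\Sigma$ were not isotropic, this would give $\eta(W')=0$.
\end{proof}

\begin{proposition}\label{slot}
Let $u=\sum_{i=1}^m\{a,c_i,b_i\}\in H^3(k)$ be split by a geometrically connected $\nu_1$-variety. Then $u$ has the form $\{a,c,b\}$ over a finite extension of $k$ of degree prime to $l$.
\end{proposition}
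\begin{proof}
We use induction on $m$, for all fields at once. There is nothing to prove if $m\le1$.

The conclusion over $k(\lambda)$ implies the conclusion over $k$. Indeed, an extension of $k(\lambda)$ of degree prime to $l$ has a place above $\lambda=0$ whose residue degree is prime to $l$, and we can specialize at this place. So we may adjoin $2m+1$ indeterminates to $k$ and multiply $a$, the $c_i$ and the $b_i$ by their $l$-th powers. This does not change the classes of these elements and makes them algebraically independent over $\qq$. Let $\Sigma\subset M$ be given by Proposition \ref{surface}.

Put $u_m=\{a,c_m,b_m\}$. By induction we may assume that $u_m\ne0$. Let $W$ be a norm variety for $u_m$ \cite{SJ}. It is a $\nu_2$-variety splitting $u_m$, and so it is not isotropic. By \cite[Theorem 2.1]{MS}, the kernel of $H^3(k)\to H^3(k(W))$ is generated by $u_m$. If $u$ lies in this kernel, then $u=\{a,c_m,b_m^i\}$ for some $i$ and we are done.

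Otherwise $u_{k(W)}$ is nonzero and is the sum of the first $m-1$ symbols. By induction, $u$ is a symbol $\{a,c,b\}$, still nonzero, over an extension $E$ of $k(W)$ of degree prime to $l$. By Proposition \ref{surface}(2) the scheme $\Sigma_E$ is isotropic, and hence so is $\Sigma_{k(W)}$. Since $2<l^2-1$, Lemma \ref{descent} gives a closed point of $\Sigma$ of degree prime to $l$. Specializing the equality $u=\{a,t,t'\}$ from $k(M)$ to this point finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}: We may assume that $u\ne0$. Suppose first that $u$ is split by a $\nu_2$-variety $X$. Then $X$ is not isotropic, so all its Chern numbers are divisible by $l$. By a result of Vishik \cite[Section 2]{Sem}, such a $\nu_2$-variety receives a morphism from a $\nu_1$-variety. The latter splits $u$ by specialization. It is therefore enough to treat a class split by a $\nu_1$-variety $Z$.

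An equality between $u$ and a symbol which holds over an algebraic extension holds over a finite subextension. So we may replace $k$ by the fixed field of a Sylow $l$-subgroup of its absolute Galois group, and $Z$ by a connected component which is a $\nu_1$-variety. The geometric components of $Z$ have equal Milnor numbers, each divisible by $l$. The number of these components is thus both prime to $l$ and a power of $l$, so $Z$ is geometrically connected.

The zero cycle $s_{l-1}(Z)$ has degree not divisible by $l^2$, and $Z$ has no rational point. Hence $Z$ has a closed point of degree $l$. Its residue field has the form $L=k(a^{1/l})$, and $u_L=0$. The sequence
$$H^2(k)\stackrel{\{a\}}{\longrightarrow}H^3(k)\longrightarrow H^3(L)$$
is exact by \cite[Proposition 5.2]{V2}. By the Merkurjev--Suslin theorem $H^2(k)$ is generated by symbols. So $u=\sum\{a,c_i,b_i\}$, and Proposition \ref{slot} applies. \hfill$\Box$

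\begin{cor}\label{motives}
Assume that $k$ has no nontrivial finite extensions of degree prime to $l$. Then every generalized Rost motive of \cite[Section 5]{V} with $n=2$ is the Rost motive of a symbol of length three.
\end{cor}
\begin{proof}
Such a motive is constructed from an embedded simplicial scheme $\cal X$, a $\nu_2$-variety $X$ and a nonzero class $\delta\in H^{3,2}({\cal X})$. It depends only on $M({\cal X})$ and $\delta$. By \cite[Proposition 5.18]{V} one has $M({\cal X})=M(\check C(X))$. So $\delta$ corresponds to a nonzero class $u\in H^3(k)$ split by $X$, and $u$ is a symbol by Theorem \ref{main}. By \cite[Lemma 6.8]{V}, $M(\check C(X))$ is the motive of the embedded simplicial scheme of this symbol.
\end{proof}

\begin{cor}\label{curves}
Let $k$ be any field of characteristic zero. A class in $H^3(k,\zz/2)$ is a symbol if and only if it is split by a smooth projective geometrically connected curve of even genus.
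\end{cor}
\begin{proof}
A symbol is split by a conic. A curve of genus $g$ has Milnor number $2-2g$, so for $l=2$ it is a $\nu_1$-variety exactly when $g$ is even. By Theorem \ref{main}, a class split by such a curve is a symbol over an extension of odd degree. It is then a symbol over $k$ by Rost's descent theorem \cite{Rdesc}.
\end{proof}

\begin{remark}\rm
Some natural weakenings of the hypothesis of Theorem \ref{main} do not suffice. Consider $u=\{a,c_1,b_1\}+\{a,c_2,b_2\}$ with independent variables as entries. Its residue at $a=0$ has index $l^2$, so $u$ is not a symbol over any extension of degree prime to $l$. Yet $u$ is split by an extension of degree $l$ and by a product of two $\nu_1$-varieties. For $l=2$ it is also split by a curve of genus one, namely a smooth anticanonical curve on the product of two conics.
\end{remark}

\begin{remark}\rm
The restriction to degree three comes from the fact that the quotient of $u$ by its first slot has degree two. This is what gives the presentations of $u$ the symplectic symmetry used in Section \ref{s2}. We do not know an analog of Theorem \ref{number} for classes $\{a\}w$ with $w$ of higher degree.
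\end{remark}

\end{document}
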